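\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\newcounter{nodenum}[section]
\renewcommand{\thenodenum}{\thesubsection.\arabic{nodenum}}
\newcommand{\node}[1]{\par\refstepcounter{nodenum}\vspace{1ex}\noindent(\thenodenum)\space\textbf{#1}}
\newcommand{\pf}{\par\vspace{1ex}\noindent\textit{Proof.} }

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\hh}{\hat h}
\DeclareMathOperator{\rel}{rel}
\DeclareMathOperator{\End}{End}
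\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\jet}{jet}

\title{The complexity of computing transcendence and linear relations of 1-periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sert\"oz, Ouaknine and Worrell showed that the $\Qbar$-linear relations among finitely many $1$-periods can be computed, without a bound on the running time. We compute linear equations for the space of relations in deterministic time $N^{(g+2)^{O(1)}}$, where $N$ is the size of the input and $g$ is the largest genus of a curve in it. Thus equality and transcendence of $1$-periods of bounded genus are decidable in polynomial time. The number of integrals, the degrees of the equations and of the number fields, and the number and order of the poles are all unrestricted. For arbitrary genus, a basis of the relations is found in singly exponential time. The genus matters in one step only: if correspondences spanning the endomorphism algebra of the Jacobian are supplied, the equations are computed in polynomial time in every genus.
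\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\node{} A \emph{$1$-period} is the integral of a rational differential on a curve over $\Qbar\subset\C$ along a chain with algebraic boundary. Kontsevich and Zagier asked whether equality of periods can be decided~\cite[Problem~1]{KZ}. For $1$-periods, Sert\"oz, Ouaknine and Worrell~\cite{SOW} answered this, building on Huber and W\"ustholz~\cite{HW}. Their algorithm computes a basis of
\[
\rel(\alpha_1,\dots,\alpha_k)=\Big\{\beta\in\Qbar^k:\ \sum_i\beta_i\alpha_i=0\Big\}.
\]

\node{} That algorithm contains several searches which are only proved to terminate. We give a different algorithm and bound its running time. In bounded genus it decides equality and transcendence in polynomial time.

\node{} A typical relation is Fagnano's identity
\[
\int_0^1\frac{\dd x}{\sqrt{1-x^4}}=2\int_0^{\sqrt{\sqrt2-1}}\frac{\dd x}{\sqrt{1-x^4}},
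\]
which reflects a linear relation between points of an elliptic curve. For a sum of many elliptic integrals, the relevant relation may have exponentially large coefficients, and the function that witnesses it may have exponential degree. Moreover, the poles, the end points and the isogenies between the curves may generate a number field of exponential degree. A polynomial-time algorithm can write down neither that function nor that field.

\node{Input.}\label{input} An algebraic number is given by its minimal polynomial and an isolating disc, and a number field by a primitive element. Polynomials are dense and integers are binary. A $1$-period is given as a sum of \emph{terms} $\int_\gamma\omega$, each consisting of the following data.
\begin{enumerate}[(i)]
\item A number field $K\subset\C$ and an absolutely irreducible $\Phi\in K[x,y]$ with $\Phi_y\ne0$. We write $C$ for the smooth projective model.
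\item A differential $\omega=f\,\dd x$ with $f\in K(x)[y]$.
\item A $\Z$-linear combination $\gamma$ of line segments on $C$ avoiding the poles of $\omega$.
\end{enumerate}
As in~\cite[\S4.2]{SOW}, a \emph{line segment} is a lift along $x\colon C\to\Pp^1$ of the image of $[0,1]$ under a M\"obius transformation with algebraic entries. Its interior lies over no branch point, and the lift is specified at the midpoint. Different terms may use different fields. We write $N$ for the total bit size and $g$ for the largest genus of a curve that occurs. The sum of the genera is not restricted.

\node{Output.} The $1$-period $\sqrt2+\sqrt3+\sqrt5+\dots+\sqrt{p}$ has a minimal polynomial of exponential degree. We therefore allow an algebraic number to be returned as an \emph{algebraic sum}: a list of algebraic numbers, standing for its sum. Algebraic sums can be tested for vanishing in polynomial time~\eqref{sums}.

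\node{Main Theorem.}\label{main} \emph{There are an absolute constant $c$ and a deterministic algorithm with the following property. Given $1$-periods $\alpha_1,\dots,\alpha_k$, it computes a matrix $\mathbf A$ and a row vector $\mathbf a$, whose entries are algebraic sums, such that for all $\beta\in\Qbar^k$}
\[
\sum_i\beta_i\alpha_i\in\Qbar\iff\mathbf A\beta=0,\qquad\text{\emph{and in that case}}\quad\sum_i\beta_i\alpha_i=\mathbf a\beta .
\]
\emph{In particular $\rel(\alpha_1,\dots,\alpha_k)=\ker\mathbf A\cap\ker\mathbf a$. The number of bit operations is at most $\cT$, where}
\begin{enumerate}[(a)]
\item \emph{$\cT=N^{(g+2)^c}$ in general;}
\item \emph{$\cT=N^c$, whatever the genus, if the input also contains correspondences spanning $\End(J)\otimes\Q$, where $J$ is the product of the Jacobians of the terms.}
\end{enumerate}
Homomorphisms are always taken over $\Qbar$, and correspondences are represented as in~\eqref{corr}.

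\node{Corollary.}\label{cor:decide} \emph{In time $\cT^{O(1)}$ one can decide whether two $1$-periods are equal, decide whether a $1$-period is transcendental, and write it as an algebraic sum if it is not. For a number field $F$ included in the input, one can compute an $F$-basis of $\rel(\alpha_1,\dots,\alpha_k)\cap F^k$ in time $\cT^{O(1)}$. For bounded genus, all of this takes polynomial time.}

\pf Apply~\eqref{sums} to $\mathbf A$ and $\mathbf a$. \qed

\node{Corollary.}\label{cor:basis} \emph{A $\Qbar$-basis of $\rel(\alpha_1,\dots,\alpha_k)$ can be computed}
\begin{enumerate}[(a)]
\item \emph{in time $\cT^{O(k)}$, with algebraic sums as entries;}
\item \emph{in time $(\cT\cdot[F:\Q])^{O(1)}$, with entries in $F$, where $F$ is the compositum of the fields over which the curves, poles and end points are given and the field of definition of $\End(J)$;}
\item \emph{in time $2^{N^{O(1)}}$ in all cases, with entries given by their minimal polynomials.}
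\end{enumerate}
The proof is in~\eqref{proof:basis}.

\node{} Part (b) of the Main Theorem applies to explicit families of unbounded genus. For instance, suppose all terms lie on one curve $y^2=f(x)$, where $f$ has degree $n\ge5$ and Galois group $S_n$. Its Jacobian has endomorphism ring $\Z$~\cite{Zar}, so the identity maps between the copies of the curve suffice.

\node{What is not proved.} We do not obtain polynomial time for unbounded genus without the correspondences. Nor do we obtain a $\Qbar$-basis in polynomial time when both $k$ and $[F:\Q]$ are unrestricted. Section~\ref{sec:limits} gives an obstacle to each. Writing down the correspondences in polynomial time would prove a form of Szpiro's conjecture. Computing the basis in polynomial time, even in genus $0$, would derandomise identity testing for symbolic determinants.

\node{Technical framework.} We do not saturate a $1$-motive. Instead we attach to the chain $\gamma$ a single rational combination $e$ of correspondences. It projects $J$ onto the smallest abelian subvariety whose Lie algebra contains the vector of integrals of regular forms along $\gamma$. We show that if $\int_\gamma\omega$ is a linear form in logarithms of algebraic numbers, then $e^*\omega$ is a combination of exact and logarithmic differentials~\eqref{criterion}. In that case Abel's theorem evaluates the integral, and Baker's theorem decides the rest.

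Two further ingredients make this efficient. The first is a comparison of naive and canonical heights whose error is polynomial in all parameters, the genus included (\S\ref{sec:heights}). It allows us to find relations between divisors without factoring integers or constructing regular models (\S\ref{sec:kernel}). The second is the computation of $\End(J)\otimes\Q$ as the span of the solutions of explicit polynomial systems (\S\ref{sec:corr}).

\subsection{Connections to earlier work}

\node{} The closest work is~\cite{SOW}. From it we take the problem, the representation of chains and correspondences, and the use of embedded graphs. We know of no earlier bound on the running time for the general problem, or for its restriction to a fixed positive genus. For logarithms of elements of one number field, polynomial time follows from Baker's theorem and Ge's algorithm~\cite{Ge,LS}, both of which we use. Lower bounds for linear forms in logarithms, such as~\cite{Gau}, give another equality test, but the precision they require is exponential in the number of logarithms.

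\node{} The criterion~\eqref{criterion} is a consequence of W\"ustholz's analytic subgroup theorem~\cite{Wus}. For simple Jacobians, the vanishing of $1$-periods is analysed in~\cite[Ch.~14]{HW}. The separation of logarithmic parts by means of torsion divisors goes back to Risch and Trager~\cite{Ris,Tra}. The box principle for relations is Masser's~\cite{Mas}, and recording a function as a product along a doubling chain is Miller's idea~\cite{Mil}. Polynomial height bounds for divisors on modular curves were obtained by Arakelov theory in~\cite{EC}. For related uses of Galois symmetry in linear relations and in integration, see~\cite{Dix,Com}.

\node{} The differential system of \S\ref{sec:corr} is that of Costa, Mascot, Sijsling and Voight~\cite{CMSV}. They guess its parameters numerically, whereas we solve for them. Their search terminates under the Mumford--Tate conjecture~\cite{CLV}, and Lombardo~\cite{Lom} gives an unconditional algorithm. We bound the degrees as Masser and W\"ustholz do~\cite{MW}, using the period theorem of Gaudron and R\'emond~\cite{GR}. Recent preprints address the Mumford--Tate conjecture and algebraic relations among periods~\cite{OAa,OAb}. We use neither.

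\section{The algorithm}\label{sec:algo}

\node{Input and output.} The input is as in~\eqref{input} and the output is $(\mathbf A,\mathbf a)$. We treat each term as a separate period and add up the corresponding columns at the end. So let $\alpha_i=\int_{\gamma_i}\omega_i$ on an irreducible curve $C_i/K_i$. We enlarge $K_i$ so that $C_i$ has a rational base point $O_i$.

\node{Notation.}\label{notation} Put $C=\coprod C_i$ and $\gamma=\sum\gamma_i$. Extend each $\omega_i$ by zero, so that $\alpha_i=\int_\gamma\omega_i$. Let $D$ be the set of poles of the $\omega_i$. From now on chains may have rational coefficients. For a chain $\sigma$, let $u(\sigma)\in\Lie J(\C)$ be the linear form $\eta\mapsto\int_\sigma\eta$ on regular differentials. Let $A_\gamma\subset J$ be the smallest abelian subvariety whose Lie algebra contains $u(\gamma)$.

A differential is \emph{elementary} if on each component it has the form $\dd h+\sum c_j\,\dd F_j/F_j$, with rational functions $h,F_j$ and constants $c_j$ over $\Qbar$. A \emph{Baker expression} is an expression $b_0+\sum b_j\Log c_j$, where the $b_j$ are algebraic sums, the $c_j$ are non-zero algebraic numbers, and $\Log$ is the principal branch. Its value is a \emph{Baker period}. Note that $2\pi\ii=2\Log(-1)$.

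\node{}\label{step:corr} Unless they are given, compute~\eqref{thm:corr} correspondences $Z_1,\dots,Z_r$ between the components of $C$ that span $\End(J)\otimes\Q$. Include the identity of each component.

\node{} Compute~\eqref{projector} a combination $e=\sum e_lZ_l$, with $e_l\in\Q$, that fixes $u(\gamma)$ and maps $\Lie J$ into $\Lie A_\gamma$.

\node{}\label{step:S} Let $S$ consist of $D$, the $O_i$, and the sets $p(q^{-1}(D))$ for all $Z_l=(\Gamma,p,q)$, together with their conjugates over $K_i$ on each $C_i$. Compute~\eqref{move} a chain $\gamma'$ avoiding $S$ with $u(\gamma')=u(\gamma)$. Then $\delta=\gamma-e_*\gamma'$ avoids $D$, satisfies $u(\delta)=0$, and
\[
\alpha_i=\int_\delta\omega_i+\int_{\gamma'}e^*\omega_i .
\]

\node{} Compute~\eqref{abel} a Baker expression for each $\int_\delta\omega_i$.

\node{}\label{step:rho} In~\eqref{rho} we construct a linear operator $\rho$ whose kernel consists of the elementary differentials. Apply it to each $Z_l^*\omega_i$. By linearity, this gives the coordinates of $\rho(e^*\omega_i)$ and Baker expressions $b_i$ with
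\[
\alpha_i=b_i+\int_{\gamma'}\rho(e^*\omega_i).
\]

\node{} Using~\eqref{sums}, write $b_i=a_i+\sum_jb_{ji}\lambda_j$, where the $\lambda_j$ are $\Q$-linearly independent logarithms of algebraic numbers. Output $\mathbf a=(a_i)$, and the matrix $\mathbf A$ whose $i$-th column consists of the $b_{ji}$ and the coordinates of $\rho(e^*\omega_i)$.

\node{Proof of the Main Theorem.} Put $\omega=\sum\beta_i\omega_i$. If $\mathbf A\beta=0$, then~\eqref{step:rho} gives $\int_\gamma\omega=\mathbf a\beta$. Conversely, suppose that $\int_\gamma\omega$ is algebraic. By~\eqref{criterion}, $e^*\omega$ is elementary. So $\rho(e^*\omega)=0$ and $\sum\beta_ib_i$ is algebraic. By Baker's theorem~\cite[Theorem~2.1]{Bak}, the numbers $1,\lambda_1,\lambda_2,\dots$ are linearly independent over $\Qbar$. Hence $\mathbf A\beta=0$.

Step~\eqref{step:corr} treats each pair of components separately and takes time $N^{(g+2)^{O(1)}}$. By the statements cited, each later step takes time polynomial in the size of the input together with the $Z_l$. This proves both bounds. \qed

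\section{Exact and numerical computation on curves}\label{sec:basic}

\node{} This section collects the basic subroutines. From here on, $N$ is the size of the input of the subroutine under discussion. We write $\poly$ for a quantity bounded by $N^{O(1)}$, with absolute effective constants. An object is \emph{small} if its description has size $\poly$. For a divisor $\xi$, we write $|\xi|$ for the sum of the absolute values of its coefficients.

\subsection{Function fields}

\node{} Arithmetic, linear algebra and polynomial factorisation over a number field take polynomial time. So do numerical evaluation and forming the compositum of a bounded number of fields~\cite{LLL,Len}. A non-zero small algebraic number has absolute value between $2^{-\poly}$ and $2^{\poly}$. An element of a small field with logarithmic height $H$ has size at most $\poly\cdot(1+H)$.

\node{} After rescaling $y$, we assume that $\Phi\in\cO_K[x,y]$ is monic in $y$. A point $P$ of $C$ is described by $x(P)$ and the singular part of a Puiseux expansion of $y$. This provides a local parameter, and a number field $K_P\supset K$ over which $P$ is rational. The points above a given value of $x$, and $M$ terms of their expansions, can be computed in time polynomial in $N$ and $M$~\cite{Chi,Wal}. Hence divisors of functions and differentials, residues, and Galois orbits of points are computed in polynomial time. After a small extension of $K$, there is a rational point $O$ with $x(O)\in\Z$ at which $t=x-x(O)$ is a local parameter.

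\node{} Let $\xi$ be a small $K$-rational divisor with $|\xi|\le\poly$. Then $L(\xi)$ is computed in polynomial time. Indeed, choose $q\in K[x]$ that clears the finite poles allowed by $\xi$. Every element of $L(\xi)$ is a polynomial in $x,y$ of degree $\poly$ divided by $q\cdot\operatorname{disc}_y\Phi$. Membership in $L(\xi)$ is a linear condition on the expansions at $\poly$ points, and a condition over $K_P$ splits into conditions over $K$.

\node{Correspondences.}\label{corr} A \emph{correspondence} $Z=(\Gamma,p,q)$ from $C_1$ to $C_2$ is an irreducible curve $\Gamma$ with non-constant maps $p\colon\Gamma\to C_1$ and $q\colon\Gamma\to C_2$. It is given by a plane model and the pullbacks of the coordinates, over a number field of its own. It acts on divisors and chains by $Z_*=q_*p^*$, and on differentials by $Z^*=\Tr_p\,q^*$. If $\sigma$ avoids the image under $p$ of the poles of $q^*\omega$, then $\int_{Z_*\sigma}\omega=\int_\sigma Z^*\omega$.

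The actions on divisors and on differentials take polynomial time. To find $Z^*\omega$, add the expansions of $q^*\omega$ over an unramified fibre of $p$, one Galois orbit at a time. The poles of $Z^*\omega$ are bounded by a known divisor, so $Z^*\omega$ is recovered from $\poly$ terms by linear algebra.

\subsection{Working without a common field}

\node{Lemma.}\label{galois} \emph{Let a group $\mathcal G$ act on a finite set $S$, let $V\subset\Q^S$ be a stable subspace, and let $\pi\colon\Q^S\to V$ be the orthogonal projection. Then $\pi(s)$ is fixed by the stabiliser $\mathcal G_s$. In particular, $V$ is the sum of the subspaces $V^{\mathcal G_s}$ for $s\in S$.}

\pf The action preserves the scalar product, so $\pi$ is equivariant. The vectors $\pi(s)$ span $V$. \qed

\node{Lemma.}\label{sums} \emph{The following can be computed in polynomial time:}
\begin{enumerate}[(i)]
\item \emph{the $\Q$-linear relations among given algebraic numbers;}
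\item \emph{the $\Q$-linear relations among the principal logarithms of given non-zero algebraic numbers;}
\item \emph{the solutions, in a given number field, of a linear system whose coefficients are algebraic sums.}
\end{enumerate}

\pf Let $S$ be the set of all conjugates of the given numbers and let $\mathcal G=\Gal(\Qbar/\Q)$. It suffices to find the relations among the elements of $S$. The orbits of $\mathcal G_s$ are found by factoring over $\Q(s)$.

For (i), let $V$ be the space of relations. Then $V^{\mathcal G_s}$ is the space of relations among the orbit sums. These lie in $\Q(s)$, so this is linear algebra. Now apply~\eqref{galois}.

For (ii), let $V$ be the $\Q$-span of the multiplicative relations. Then $V^{\mathcal G_s}$ is spanned by the multiplicative relations among the orbit products, which lie in $\Q(s)$. Ge's algorithm~\cite{Ge,LS} finds generators of the multiplicative relations among elements of one number field in polynomial time. We thus obtain exact relations $\prod s^{n_s}=1$ spanning $V$. On each of them the linear form $(2\pi\ii)^{-1}\sum n_s\Log s$ takes an integer value, which we find by rounding. The kernel of this form on $V$ is the required space.

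For (iii), write the unknowns in a $\Q$-basis of the field. This gives a system in rational unknowns whose coefficients are again algebraic sums. By (i), express all their summands in a basis of their $\Q$-span. \qed

\subsection{Integrals and chains}

\node{Lemma.}\label{integrate} \emph{The value of a term has absolute value at most $2^{\poly}$. It can be computed to within $2^{-M}$ in time polynomial in $N$ and $M$.}

\pf It suffices to treat one segment, with parameter $s\in[0,1]$. Let $\Sigma\subset\C$ consist of $0$, $1$, and the values of $s$ at which $x$ is infinite, or is a zero of $\operatorname{disc}_y\Phi$ or of the denominator of $\omega$. These numbers and their real and imaginary parts are small. So there is $\varepsilon=2^{-\poly}$ such that they are at distance at least $\varepsilon$ from each other, and also from $[0,1]$ unless they lie on it.

Cover $[0,1]$ by the discs of radius $\varepsilon/8$ about the points of $\Sigma\cap[0,1]$, and the remainder by discs with small rational centres $s_0$ and radii $\operatorname{dist}(s_0,\Sigma)/8$. We need only $\poly$ discs, because
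\[
\int_0^1\frac{\dd s}{\max(\varepsilon,\operatorname{dist}(s,\Sigma))}\le\sum_{a\in\Sigma}\int_0^1\frac{\dd s}{\max(\varepsilon,|s-a|)}\le\poly .
\]
The concentric circles of four times the radius stay at distance $2^{-\poly}$ from $\Sigma$. On them, all branches of $y$ and of the integrand are at most $2^{\poly}$. By Cauchy's estimates, $\poly\cdot M$ terms of the Taylor or Puiseux expansion suffice on each disc. These terms are computed exactly. Branches on consecutive discs are matched numerically at a point at distance at least $2^{-\poly}$ from $\Sigma$, where distinct roots $y$ differ by at least $2^{-\poly}$. \qed

\node{Lemma.}\label{chains} \emph{Let $C$ be irreducible, $S$ a finite set of points, and $\xi$ a divisor of degree $0$ disjoint from $S$. In polynomial time one can compute a chain with boundary $\xi$ and cycles generating $H_1(C,\Z)$, all made of line segments avoiding $S$.}

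\pf Let $\Sigma\subset\C$ consist of the finite branch points and the finite $x$-coordinates of the points of $S$ and $\xi$. Choose a small rectangular grid that misses $\Sigma$, encloses it, and has at most one point of $\Sigma$ in each cell. Its preimage is a graph, computed by following branches as in~\eqref{integrate}. This graph cuts $C$ into discs. So it is connected and its cycles generate $H_1(C,\Z)$. Join each point of $\xi$ to the graph by one more segment. \qed

\node{Lemma.}\label{gram} \emph{Let $\eta_1,\dots,\eta_g$ be a small $K$-basis of the regular differentials. For every complex embedding of $K$, the determinant of $\big(\frac{\ii}{2}\int_C\eta_a\wedge\bar\eta_b\big)$ is at least $2^{-\poly}$. In the coordinates $\eta_a$, every non-zero period of $J$ has length at least $2^{-\poly}$.}

\pf A form $\eta=\sum c_a\eta_a$ is determined by its first $2g-1$ Taylor coefficients at $O$, through a small matrix. So one of these coefficients is at least $2^{-\poly}\max|c_a|$. The parameter $t$ is a coordinate on a disc of radius $2^{-\poly}$. Integrating over this disc gives $\frac{\ii}{2}\int\eta\wedge\bar\eta\ge2^{-\poly}\max|c_a|^2$, which proves the first claim.

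By Riemann's bilinear relations, the determinant is the covolume of the period lattice. By~\eqref{integrate} and~\eqref{chains}, this lattice has generators of length at most $2^{\poly}$. Complete a non-zero period to a real basis using $2g-1$ of them, and apply Hadamard's inequality. \qed

\subsection{Kernels by lattice reduction}

\node{Lemma.}\label{lll} \emph{Let $q$ be a positive semi-definite quadratic form on $\R^n$. Suppose that $q\le2^B$ on the standard basis, and that the non-zero values of $q$ on $\Z^n$ are at least $2^{-B}$. Put $Q_\tau(x)=|x|^2+4^\tau q(x)$. There is an explicit $\tau$, polynomial in $n$ and $B$, such that a basis of $\Lambda_0=\{x\in\Z^n:q(x)=0\}$ can be computed in polynomial time from any rational quadratic form within a factor $2$ of $Q_\tau$.}

\pf Put $X=(2n2^B)^n$. Choose a maximal set of standard basis vectors that is independent modulo $\Lambda_0$, say with $r$ elements, and adjoin any other one. Consider the $(X+1)^{r+1}$ combinations of these vectors with coefficients in $\{0,\dots,X\}$. Their images in the Euclidean space defined by $q$ lie in a ball of radius $nX2^{B/2}$ and dimension at most $r$. Distinct images are at least $2^{-B/2}$ apart. So there are at most $(1+2nX2^B)^r<(X+1)^{r+1}$ images, and two of them coincide. The resulting relation involves the adjoined vector. Hence $\Lambda_0\otimes\Q$ is spanned by integer vectors with entries at most $X$ in absolute value.

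Take $\tau$ with $4^\tau2^{-B-1}>2^nnX^2$, and compute an LLL-reduced basis for the given form. By~\cite[(1.12)]{LLL}, the form is at most $2^nnX^2$ on the first $\operatorname{rank}\Lambda_0$ basis vectors. It is larger on every integer vector outside $\Lambda_0$. So the basis vectors below this threshold form a basis of $\Lambda_0$. \qed

\node{}\label{periodrels} By~\eqref{gram} and~\eqref{lll}, we can find in polynomial time the integer relations among periods of $J$ of length at most $2^{\poly}$, provided we can approximate them in polynomial time.

\section{Heights on the Jacobian}\label{sec:heights}

\node{} In this section $C/K$ is irreducible of genus $g\ge1$, with rational point $O$ and Jacobian $J$, and $N$ is the size of $C$ and $O$. Let $\hh(p)=\langle p,p\rangle$ be the N\'eron--Tate height attached to twice the principal polarisation. For $p\in J(\Qbar)$, let $D_p$ be the effective divisor of least degree such that $D_p-(\deg D_p)O$ represents $p$. It satisfies $h^0(D_p)=1$, so it is unique. It has degree at most $g$, and it is $K$-rational if $p$ is. We prove the following.

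\node{Theorem.}\label{thm:heights} \emph{The points $p\in J(K)$ can be encoded, by means of $D_p$, so that:}
\begin{enumerate}[(i)]
\item \emph{the code of $p$ has size at most $\poly\cdot(1+\hh(p))$;}
\item \emph{sums and negatives are computed in polynomial time, together with a function realising the linear equivalence;}
\item \emph{$\hh(p)$ is computed in polynomial time up to an error $\poly$ that does not depend on $p$.}
\end{enumerate}

\node{Corollary.}\label{gap} \emph{Every non-torsion $p\in J(K)$ has $\hh(p)\ge2^{-\poly}$.}

\pf By (i), at most $2^B$ points have $\hh\le1$, where $B\le\poly$. So one of $0,p,\dots,2^Bp$ has height greater than $1$. \qed

\subsection{Local estimates}

\node{} Put $\ell=2g+1$. The line bundle $\cL=\cO(\ell O)$ is very ample. Let $R_m=H^0(\cL^m)=L(m\ell O)$. Choose a small $z\in R_1$ with a pole of order exactly $\ell$, and write $X_0,X_1\in R_1$ for $1,z$. For each residue class modulo $\ell$, choose a small function $w_i$, regular outside $O$, whose pole order is the least one in that class. Place $w_i$ in the first $R_m$ containing it. Comparing pole orders shows that $\bigoplus R_m$ is a free $K[X_0,X_1]$-module with basis $(w_i)$. Its multiplication table is small. We give $R_m$ the basis of monomials $X_0^aX_1^bw_i$, and we call the basis of $R_1$ thus obtained $f_0=X_0,\ f_1=X_1,\ f_2,\dots,f_n$.

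\node{} Let $v$ be a place of $K$. In this subsection, points and sections are taken over the completed algebraic closure $\C_v$. Let $\|s\|$ be the largest absolute value of a coordinate of $s\in R_m$. Define $|s(Q)|$ by trivialising $\cL$ at $Q$ so that $\max(|X_0(Q)|,|X_1(Q)|)=1$. With these trivialisations, put
\[
d(P,Q)=\max_{i,j}|f_i(P)f_j(Q)-f_j(P)f_i(Q)|,\qquad d(Y,Q)=\prod_{P\in Y}d(P,Q),
\]
where $Y$ is an effective divisor and its points are counted with multiplicity.

\node{} We write $a\ll b$ if $a\le c_vb$ for all $v$, where the constants $c_v\ge1$ do not depend on the points and sections involved, are almost all $1$, and satisfy
\[
\sum_v\frac{[K_v:\Q_v]}{[K:\Q]}\log c_v\le\poly .
\]
All degrees $m$ that occur are at most $\poly$. We may multiply $\poly$ such inequalities. The multiplication table gives $\|ss'\|\ll\|s\|\,\|s'\|$. Since $w_i(Q)$ is an eigenvalue of multiplication by $w_i$ on the fibre of $z$ through $Q$, we also have $|s(Q)|\ll\|s\|$ and $d(P,Q)\ll1$.

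\node{Lemma.}\label{gauss} \emph{We have $\|s\|\,\|s'\|\ll\|ss'\|$.}

\pf Let $s,s'$ have degree at most $m$, and put $M=m\ell$. Trivialise $\cL$ near $O$ by $t^{-\ell}$, and let $\sigma,\sigma'\in\C_v[[t]]$ be the expansions of $s,s'$. These sections are determined, through small matrices, by their coefficients of order at most $M$. Normalise each so that the largest such coefficient has absolute value $1$. Then $\|s\|,\|s'\|\ll1$, and so all coefficients of order at most $2M$ are bounded by some $c_v\ll1$ with $c_v\ge1$. It suffices to find a coefficient of $\sigma\sigma'$ of order at most $2M$ that is $\gg1$.

For $0<r<1/c_v$ put $|\sum a_jt^j|_r=\max|a_j|r^j$. Modulo $t^{2M+1}$, write $\sigma=\sigma_0+\sigma_1$, where $\sigma_0$ is the part of order at most $M$. Then $|\sigma_0|_r\ge r^M$ and $|\sigma_1|_r\le c_vr|\sigma_0|_r$. The same holds for $\sigma'$.

If $v$ is finite, then $|\cdot|_r$ is multiplicative. So the truncation of $\sigma\sigma'$ has norm $|\sigma_0\sigma'_0|_r\ge r^{2M}$, and we let $r\to1/c_v$. If $v$ is infinite, Gelfond's inequality gives $|\sigma_0\sigma_0'|_r\ge2^{-O(M)}|\sigma_0|_r|\sigma_0'|_r$. The other three products have norm $O(Mc_vr)|\sigma_0|_r|\sigma'_0|_r$. For a suitable $r=2^{-O(M)}/c_v$, the truncation therefore has norm at least $2^{-O(M)}r^{2M}$. \qed

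\node{Lemma.}\label{ideal} \emph{Let $A=\bigoplus K[z]w_i$ be the coordinate ring of the chart $X_0\ne0$. Let $\psi,\nu_1,\dots,\nu_r$ be a small list of elements of $A$ with $\psi\in(\nu_1,\dots,\nu_r)$. Then $|\psi(Q)|\ll\max_j|\nu_j(Q)|$ whenever $|z(Q)|\le1$. The same holds with $X_0$ and $X_1$ exchanged.}

\pf The equation $\psi=\sum a_j\nu_j$ is a small solvable linear system over $K[z]$. Fix a non-zero minor of maximal size. By subtracting the kernel vectors given by Cramer's rule, reduce the free unknowns modulo this minor. Cramer's rule then bounds the degrees of the other unknowns. So there is a solution of degree $\poly$, and by linear algebra over $K$ a small one. It satisfies $|a_j(Q)|\ll1$. \qed

\node{Proposition.}\label{factor} \emph{If $s\in R_m$ is non-zero with zero divisor $Y$, then}
\[
\|s\|\,d(Y,Q)\ll|s(Q)|\ll\|s\|\,d(Y,Q).
\]

\pf \emph{The lower bound.} We may assume $Q\notin Y$. For $P\in Y$, choose $u_P=f_i(P)f_j-f_j(P)f_i\in R_1$ with $|u_P(Q)|=d(P,Q)$. It vanishes at $P$, and $\|u_P\|\ll1$. So $\prod_{P\in Y}u_P=ss'$ for a section $s'$, and $\|s\|\,\|s'\|\ll1$ by~\eqref{gauss}. Hence
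\[
d(Y,Q)=|s(Q)|\,|s'(Q)|\ll|s(Q)|/\|s\| .
\]

\emph{Reduction of the upper bound to linear forms.} The norm of $s$ along $z$ is a binary form in $X_0,X_1$ of degree $m\ell$, and it equals $ss'$ for some section $s'$. Suppose that the upper bound holds for linear forms in $X_0,X_1$. By~\eqref{gauss} it then holds for their product $ss'$. Dividing by the lower bound for $s'$ gives the upper bound for $s$ wherever $s'(Q)\ne0$, and so everywhere by continuity.

\emph{Linear forms.} Let $s$ be linear in $X_0,X_1$ with $\|s\|=1$, so that $Y$ is the fibre of $z$ over a point $a$. The minor formed with $f_0,f_1$ shows that $d(P,Q)\ge|s(Q)|$ for $P\in Y$. Thus $d(Y,Q)\ge|s(Q)|^\ell$. It therefore suffices to prove
\begin{equation}\label{dichotomy}
|s(Q)|\ll\max\big(d(Y,Q),\,|s(Q)|^2\big).
\end{equation}
Indeed, if the second entry is the larger, then $1\ll|s(Q)|$, and so $|s(Q)|\ll|s(Q)|^\ell$.

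By symmetry we assume $|z(Q)|\le1$ and set $X_0=1$. If $a=\infty$ or $|a|>\max(1,|2|)$, then $1\ll|s(Q)|$ and \eqref{dichotomy} is clear. Otherwise $|s(Q)|$ is comparable to $|a-z(Q)|$. For $0\le j\le n\ell$ put $F_j=\sum_{i=1}^nj^{i-1}f_i\in A$. The norm of $F_j-F_j(Q)$ along $z$ vanishes at $z(Q)$. So its value at $a$ has the form
\[
\prod_{P\in Y}\big(F_j(P)-F_j(Q)\big)=(a-z(Q))\,\mu_j(a,Q).
\]
Here $\mu_j$ is a small polynomial in $a$ with coefficients in $A$, obtained from the characteristic polynomial of $F_j$. The left side is $\ll d(Y,Q)$.

The function $\nu_j(Q)=\mu_j(z(Q),Q)$ is non-zero exactly when $F_j-F_j(Q)$ has a simple zero at $Q$ and no other zero in the fibre of $Q$. As the $f_i$ embed $C$, this excludes fewer than $n\ell$ values of $j$. So the $\nu_j$ generate the unit ideal of $A$, and~\eqref{ideal} gives
\[
1\ll\max_j|\nu_j(Q)|\ll\max\Big(\max_j|\mu_j(a,Q)|,\ |a-z(Q)|\Big).
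\]
Multiplying by $|a-z(Q)|$ gives \eqref{dichotomy}. \qed

\subsection{The height pairing}

\node{} Points are now algebraic, and $O(\poly)$ is uniform in them. Let $h(Q)$ be the logarithmic Weil height of $z(Q)$. The minors in the definition of $d$ generate $(\cL\boxtimes\cL)(-\Delta)$, where $\Delta\subset C\times C$ is the diagonal. So giving the canonical section of $\cO(\Delta)$ the norm $d$ defines a continuous metric at each place. The associated height is
\[
b(P,Q)=h(P)+h(Q)-h(\overline{PQ}).
\]
The last term is the height of the Pl\"ucker coordinates of the secant line in $\Pp^n$, or of the tangent line if $P=Q$. We extend $h$ linearly and $b$ bilinearly to divisors.

\node{}\label{global} Let $s\in R_m\otimes\Qbar$ have zero divisor $Y$, and let $h(s)$ be the projective height of its coordinates. Proposition~\eqref{factor} compares the metrics on $\cO(Y)$ and $\cL^m$ under the isomorphism given by $s$. It does so away from $Y$, and hence everywhere by continuity. Summing over places gives, for all $Q$,
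\[
b(Y,Q)=m\,h(Q)+h(s)+O(\poly).
\]

\node{Proposition.}\label{pairing} \emph{If $\xi,\xi'$ have degree $0$ and $|\xi|,|\xi'|\le\poly$, then $b(\xi,\xi')=-\langle\xi,\xi'\rangle+O(\poly)$.}

\pf Suppose first that $\xi$ is principal. Then it is the divisor of a quotient of two sections of degree at most $|\xi|$. By~\eqref{global}, $b(\xi,Q)$ is independent of $Q$ up to $O(\poly)$. So $b(\xi,\xi')=O(\poly)$.

In general, put $\xi_0=\xi$ and choose $\xi_{j+1}\sim2\xi_j$ with $|\xi_{j+1}|\le2g$. By the principal case, $b(\xi_{j+1},\xi')-2b(\xi_j,\xi')=O(\poly)$, uniformly in $j$. Telescoping gives
\[
b(\xi,\xi')=\lim_j2^{-j}b(\xi_j,\xi')+O(\poly).
\]
Since $b$ is a Weil height for the diagonal, Mumford's formula (\cite{Mum}, \cite[\S9.4]{BG}) shows that $b(\xi_j,\xi')+\langle\xi_j,\xi'\rangle$ is bounded independently of $j$. So the limit is $-\langle\xi,\xi'\rangle$. \qed

\subsection{The size of a reduced divisor}

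\node{} By Riemann--Roch there is a small differential $\eta_0$ with divisor $2\ell O-Y_0$, where $Y_0$ is effective. Division by $\eta_0$ identifies $\Omega^1_C$ with $\cL^2(-Y_0)$. The corresponding height is $\kappa(Q)=2h(Q)-b(Y_0,Q)$.

\node{Lemma.}\label{adjunction} \emph{We have $b(Q,Q)\le-\kappa(Q)+O(\poly)$.}

\pf The Pl\"ucker coordinates of the tangent line are $W_{ij}=(f_i\,\dd f_j-f_j\,\dd f_i)/\eta_0\in R_4$. Their common zero divisor is $Y_0$. Let $m=\deg Y_0$. The sections in $R_m$ that vanish on $Y_0$ have a small basis in reduced echelon form. Apply~\eqref{ideal} to this basis on both charts. It follows that $|s(Q)|\ll\|s\|\max|W_{ij}(Q)|$ for every such section $s$ over $\C_v$. Taking $s=\prod_{P\in Y_0}u_P$, as in the proof of~\eqref{factor}, gives
\[
d(Y_0,Q)\ll\max_{i,j}|W_{ij}(Q)| .
\]
This compares two continuous metrics on $\cL^4(-Y_0)$. Summing over places gives $h(\overline{QQ})\ge4h(Q)-b(Y_0,Q)-O(\poly)$, which is the claim. \qed

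\node{Lemma.}\label{vandermonde} \emph{If $h^0(P_1+\dots+P_g)=1$, then $\sum_{i<j}b(P_i,P_j)\le\sum_i\kappa(P_i)+O(\poly)$.}

\pf Let $s_1,\dots,s_g\in R_2$ correspond to a small basis of the regular differentials. Consider distinct points $P_i$ outside $Y_0$, over $\C_v$. We claim that each $r\times r$ minor of $(s_a(P_i))_{a\le g,\,i\le r}$ is
\[
\ll\prod_{i\le r}d(Y_0,P_i)\prod_{i<j\le r}d(P_i,P_j).
\]
As a function of $P_r$, such a minor is a section in $R_2$ that vanishes on $Y_0+P_1+\dots+P_{r-1}$. Its norm is $\ll$ the largest minor of size $r-1$. The claim follows by induction from~\eqref{factor} and $d\ll1$.

Thus $\det(s_a(P_i))$, viewed as a section of $(\Omega_C^1)^{\boxtimes g}(-\sum_{i<j}\Delta_{ij})$ on $C^g$, has norm $\ll1$ on a dense set, and so everywhere. This section is the determinant of restriction of regular differentials to the divisor $\sum P_i$. It is therefore non-zero when $h^0(\sum P_i)=1$. Now apply the product formula. \qed

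\node{Proposition.}\label{coercive} \emph{We have $h(D_p)\le\poly\cdot(1+\hh(p))$.}

\pf Suppose first that $E=D_p=\sum P_i$ has degree $g$. By~\eqref{adjunction} and~\eqref{vandermonde},
\[
b(E,E)=\sum_ib(P_i,P_i)+2\sum_{i<j}b(P_i,P_j)\le\kappa(E)+O(\poly).
\]
Taking $s=X_0$ in~\eqref{global} gives $b(O,Q)=h(Q)/\ell+O(\poly)$. Let $\zeta$ be the class of $Y_0-(\deg Y_0)O$. As $Y_0$ is small, $h(Y_0)$ is at most $\poly$, and so is $\hh(\zeta)$ by~\eqref{pairing}. Expanding with~\eqref{pairing}, and using $\deg Y_0=2\ell-2g+2$, we get
\begin{align*}
b(E,E)&=\frac{2g}{\ell}\,h(E)-\hh(p)+O(\poly),\\
\kappa(E)&=\frac{2g-2}{\ell}\,h(E)+\langle\zeta,p\rangle+O(\poly).
\end{align*}
Hence $\frac2\ell h(E)\le\hh(p)+\langle\zeta,p\rangle+O(\poly)$. The claim follows by Cauchy--Schwarz.

If $\deg D_p<g$, fix $2g-1$ distinct small points other than $O$. Let $E$ be effective of degree less than $g$ with $h^0(E)=1$. Some non-zero regular differential vanishes on $E$, and it does not vanish at one of the fixed points, say $P$. Then $h^0(E+P)=1$. In this way, enlarge $D_p$ to a divisor $E$ of degree $g$ with $h^0(E)=1$. The class of $E-gO$ differs from $p$ by a point of height $\poly$, and the computation above applies to $E$. Finally $h(D_p)\le h(E)$. \qed

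\node{Proof of Theorem~\eqref{thm:heights}.} Encode each closed point $P$ of $D_p$ by the minimal polynomial $\mu$ of $z(P)$ over $K$, and by the position of $P$ in the list of zeros of $\mu(z)$ produced by a fixed algorithm. Then (i) follows from~\eqref{coercive}. Part (ii) consists of at most $g+1$ Riemann--Roch computations.

For (iii), by~\eqref{pairing} it suffices to compute $b(P,Q)$ up to $O(\poly)$ for $O(g^2)$ pairs of points. Each pair is treated over its own field $F$. By the lemmas of Gauss and Gelfond, the height of $(a_0:\dots:a_r)\in\Pp^r(F)$ is, up to $O(r)$, the height of the rational polynomial $\operatorname{Nm}_{F/\Q}(\sum a_iX^i)$ divided by $[F:\Q]$. The latter is computed by clearing denominators and taking a greatest common divisor. \qed

\section{The kernel of the Abel--Jacobi map}\label{sec:kernel}

\node{} We now find the principal divisors with given support. This replaces the search in~\cite[\S8.3]{SOW}. A \emph{certificate} for a $\Q$-divisor $\xi$ is an identity $\xi=\sum a_j\divv F_j$ with $a_j\in\Q$. We never multiply out the product of the $F_j$. The curve $C/K$ is irreducible.

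\node{Proposition.}\label{kernel} \emph{Let $\xi_1,\dots,\xi_n$ be $K$-rational divisors of degree $0$ with $|\xi_i|\le\poly$. In polynomial time one can compute a basis of the space of $x\in\Q^n$ for which $\sum x_i\xi_i$ has a certificate, together with certificates over $K$.}

\pf In genus $0$ this follows from Riemann--Roch. Otherwise let $p_i\in J(K)$ be the class of $\xi_i$, and put $q(x)=\hh(\sum x_ip_i)$ for $x\in\R^n$. Choose $B\le\poly$ bounding the $\hh(p_i)$ and the error in~\eqref{thm:heights}(iii).

\emph{Step 1: simultaneous doubling.} Let $x\in\Q^n$ satisfy $q(x)\le L^2$. Write $[\,\cdot\,]$ for rounding towards zero, and put $y_j=\sum_i[2^{-j}x_i]\,p_i$. Then $y_j=0$ once $j$ exceeds the bit size of $x$, and
\[
y_j=2y_{j+1}+\sum_i\epsilon_{ij}p_i,\qquad\epsilon_{ij}\in\{0,\pm1\}.
\]
In $J(K)\otimes\R$, each $y_j$ and each partial sum in this formula is within $O(n\sqrt B)$ of $2^{-j}\sum x_ip_i$. So all these points have height $O(L^2+n^2B)$. By~\eqref{thm:heights}, we compute $y_0$ in time polynomial in $N$, $L$ and the bit size of $x$.

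Apply this to $Mx$ for a positive integer $M$, and estimate the height of the result. This gives $\sqrt{q(x)}$ with error $O(n\sqrt B/M)$, in time polynomial in $N$, $L$, $M$ and the bit size of $x$.

\emph{Step 2: increasing the precision.} Put $Q_\tau(x)=|x|^2+q(2^\tau x)$. We construct successively rational bases $v_1,\dots,v_n$ in which the Gram matrix of $Q_\tau$ has its eigenvalues in $[\frac12,2]$. The standard basis will do for a negative $\tau$ with $4^\tau nB\le1$.

Suppose we have such a basis for $Q_\tau$. Since $Q_\tau\le Q_{\tau+1}\le4Q_\tau$, the Gram matrix of $Q_{\tau+1}$ has its eigenvalues in $[\frac12,8]$. In particular $q(2^{\tau+1}(v_i\pm v_j))\le32$. By Step~1 with $M\le\poly$, we compute the entries of this matrix to within $1/(100n)$. Change the basis by a dyadic approximation, with $O(\log n)$ bits, to the inverse square root of the result. This gives the next basis. The bit sizes grow by $O(\log n)$ at each step, so we reach any $\tau\le\poly$ in polynomial time.

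The form for which the final basis is orthonormal is within a factor $2$ of $Q_\tau$. By~\eqref{gap} and~\eqref{lll}, we obtain a basis of the lattice of $x\in\Z^n$ for which $\sum x_ip_i$ is torsion.

\emph{Step 3: certificates.} Let $x$ be one of these basis vectors. By~\eqref{chains}, choose an integral chain $\sigma$ with boundary $\sum x_i\xi_i$. By~\eqref{thm:heights}(i), the order $m_0$ of $\sum x_ip_i$ is at most $2^{\poly}$. The group generated by $u(\sigma)$ and the periods lies in $1/m_0$ times the period lattice. By~\eqref{gram}, its non-zero elements have length at least $2^{-\poly}$. So~\eqref{lll} yields an integer $m\ne0$ such that $m\,u(\sigma)$ is a period.

Run Step~1 on $mx$, for which $q(mx)=0$ and $y_0=0$, and record the function produced by each group operation. Substituting each identity into the next writes $m\sum x_i\xi_i$ as an integer combination of the divisors of these functions. \qed

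\node{Proposition.}\label{projection} \emph{Let $S\ni O$ be a finite set of points, stable under $\Gal(\Qbar/K)$. Let $\Pi\subset\Q^S$ be the span of the principal divisors supported on $S$. In polynomial time one can compute the orthogonal projection $\pi\colon\Q^S\to\Pi$ and, for each $P\in S$, a certificate for $\pi(P)$ over $K_P$.}

\pf For each $P\in S$, apply~\eqref{kernel} over $K_P$ to the divisors $Y-(\deg Y)O$, where $Y$ runs over the orbits of $\Gal(\Qbar/K_P)$ on $S$. This gives the $K_P$-rational part of $\Pi$, with certificates. By~\eqref{galois}, this part contains $\pi(P)$, and these parts span $\Pi$. \qed

\node{}\label{anysupport} Every $\xi=\sum\xi_PP\in\Pi$ equals $\sum\xi_P\,\pi(P)$, and every finite set of points can be enlarged to a set $S$ as above. So, given any list of $\Q$-divisors, we can find in polynomial time the combinations that have a certificate, together with certificates. The functions in one certificate may be defined over different fields.

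\section{Reduction to Baker periods}\label{sec:baker}

\node{} We return to the notation of~\eqref{notation}, and count $Z_1,\dots,Z_r$ as part of the input. We first construct $e$ and $\gamma'$, then evaluate the two Baker parts, and finally prove the criterion.

\subsection{The projector attached to a chain}

\node{Proposition.}\label{projector} \emph{In polynomial time one can compute $e=\sum e_lZ_l$, with $e_l\in\Q$, such that $e\,u(\gamma)=u(\gamma)$ and $e(\Lie J)\subset\Lie A_\gamma$.}

\pf Let $I$ be the space of rational combinations $\varphi$ of the $Z_l$ with $\varphi\,u(\gamma)=0$. By Abel's theorem, $I$ lies in the space $I'$ of those $\varphi$ for which $\varphi_*\partial\gamma$ has a certificate on each component. Compute a basis of $I'$ by~\eqref{anysupport}. Scale it so that its elements and their certificates have integer coefficients. For $\varphi$ in this basis, $\varphi\,u(\gamma)$ is then a period of $J$, with coordinates $\int_\gamma\varphi^*\eta_a$. So~\eqref{periodrels} gives a basis of $I$.

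Now solve for $e$ subject to
\[
1-e\in I,\qquad\varphi e=0\ \text{ on }\Lie J\ \text{ for all }\varphi\in I .
\]
This is a linear system in rational unknowns. Its coefficients are algebraic sums, formed from products of two entries of the matrices of the $Z_l$ on regular differentials. So~\eqref{sums} applies.

By Poincar\'e's reducibility theorem, there is an idempotent $e_0\in\End(J)\otimes\Q$ with image $A_\gamma$. Every $\varphi\in I$ kills $\Lie A_\gamma$, by minimality of $A_\gamma$. So any combination representing $e_0$ is a solution. Conversely, if $e$ is a solution, taking $\varphi=1-e_0$ shows that its image lies in $\Lie A_\gamma$. \qed

\node{Lemma.}\label{move} \emph{In polynomial time one can compute a chain $\gamma'$ avoiding $S$ with $u(\gamma')=u(\gamma)$.}

\pf Work on one component and write $\partial\gamma=\sum m_PP$. For $P\in S$, use Riemann--Roch over $K_P$ to find a function $F_P$ that has a simple zero at $P$ and equals $1$ on the rest of $S$. The divisor $\partial\gamma-\sum_{P\in S}m_P\divv F_P$ is disjoint from $S$. By~\eqref{chains}, it bounds an integral chain $\gamma''$ avoiding $S$. Then $u(\gamma-\gamma'')$ is a period. By~\eqref{periodrels}, write it as a rational combination of the periods of the cycles of~\eqref{chains}. Add this combination of cycles to $\gamma''$. \qed

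\subsection{Abel's theorem}

\node{Proposition.}\label{abel} \emph{A Baker expression for $\int_\delta\omega_i$ can be computed in polynomial time.}

\pf Work on the component $C_i$. If $D$ is empty there, the integral is $0$. We do not construct $\delta$ itself. We can compute its boundary and a denominator for it. For $\theta$ regular outside $D$, we can also approximate $\int_\delta\theta=\int_\gamma\theta-\sum e_l\int_{\gamma'}Z_l^*\theta$.

Since $u(\delta)=0$, Abel's theorem and~\eqref{anysupport} give a certificate $\partial\delta=\sum a_j\divv F_j$. After multiplying $\delta$ by an integer, we assume that $\delta$ and the $a_j$ are integral. The function $F=\prod F_j^{a_j}$ has no zero or pole on $D$. We claim that there are branches $\lambda_P$ of $\log F$ near the points $P\in D$ such that
\begin{equation}\label{reciprocity}
\int_\delta\theta=\sum_{P\in D}\res_P(\lambda_P\theta)\qquad\text{for all $\theta$ regular outside $D$.}
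\end{equation}

If $F$ is constant, put $\sigma=0$. Otherwise, choose a simple path from $\infty$ to $0$ in $\Pp^1$ avoiding $F(D)$, and let $\sigma$ be its preimage under $F$. Then $\int_\sigma\theta$ is the integral of $\Tr_F\theta$ along the path. Choose a branch of the logarithm on the complement of the path. The residue theorem, and the compatibility of residues with traces, give \eqref{reciprocity} with $\sigma$ in place of $\delta$. In particular $u(\sigma)=0$. So $\delta-\sigma$ is a cycle whose class in $H_1(C,\Z)$ vanishes. In $C\setminus D$ it is homologous to an integer combination of small loops around the points of $D$. Changing the branches accordingly proves the claim.

At $P\in D$, write $F_j=c_{jP}\,t^{m}\,U_{jP}$, where $t$ is the local parameter and $U_{jP}$ is a power series with constant term $1$. The powers of $t$ cancel in $F$, so
\[
\lambda_P=2\pi\ii\,n_P+\sum_ja_j\big(\Log c_{jP}+\log U_{jP}\big),\qquad n_P\in\Z .
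\]
Fix $P_0\in D$. By the residue theorem we may assume $n_{P_0}=0$. Apply \eqref{reciprocity} to a differential whose only poles are simple, at $P$ and $P_0$, with residues $1$ and $-1$. This determines $n_P$ by rounding. Then \eqref{reciprocity} for $\theta=\omega_i$ is a Baker expression. Each summand involves only the fields of $F_j$, $P$ and $\omega_i$. \qed

\subsection{The elementary part of a differential}

\node{} Work on one component $C/K$, with $S$ as in~\eqref{step:S}. Let $m\ge1$ bound the pole orders of all the $Z_l^*\omega_i$. Then these forms lie in $V=H^0(\Omega_C^1(mS))\otimes\Qbar$. For $\theta\in V$, let $\jet\theta$ be the vector of Laurent coefficients at $O$ of orders from $-m$ to $2g+m|S|$. The map $\jet$ is injective on $V$. We call $\jet\theta$ the \emph{coordinates} of $\theta$.

\node{Proposition.}\label{rho} \emph{There is a $\Qbar$-linear map $\rho\colon V\to V$ whose kernel consists of the elementary differentials in $V$, with the following property. Given $\theta\in V$ over a number field, one can compute in polynomial time the coordinates of $\rho(\theta)$ as algebraic sums, and a Baker expression for $\int_{\gamma'}(\theta-\rho(\theta))$.}

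\pf For $P\in S$, take the certificate $\pi(P)=\sum a_j\divv F_j$ of~\eqref{projection} and put $\nu_P=\sum a_j\,\dd F_j/F_j$. This is a small differential over $K_P$. It has simple poles and residue divisor $\pi(P)$, so it lies in $V$. By linear algebra over $K$, choose a linear map $\iota$ from coordinate vectors to $L((m-1)S)$ such that $\dd\,\iota(\jet\dd h)=\dd h$ for all $h\in L((m-1)S)$. Define
\[
\theta'=\theta-\sum_{P\in S}\res_P(\theta)\,\nu_P,\qquad\rho(\theta)=\theta'-\dd\,\iota(\jet\theta').
\]
The coordinates of $\rho(\theta)$ are computed one summand at a time. The form $\theta-\rho(\theta)$ is elementary, so the kernel of $\rho$ consists of elementary differentials.

Conversely, let $\theta=\dd h+\sum c_j\,\dd G_j/G_j$ lie in $V$. We may take the $c_j$ linearly independent over $\Q$. As $\sum c_j\divv G_j$ is supported on $S$, so is each $\divv G_j$. Hence $\divv G_j$ is fixed by $\pi$. A rational combination of logarithmic differentials without residues is zero, so $\sum_P\operatorname{ord}_P(G_j)\,\nu_P=\dd G_j/G_j$. Therefore $\theta'=\dd h$ and $\rho(\theta)=0$.

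It remains to integrate $\theta-\rho(\theta)$. Write $\partial\gamma'=\sum m_QQ$. The exact part is evaluated at the points $Q$ and gives an algebraic sum. For $\nu_P$, let $c_{jQ}$ be the leading coefficient of $F_j$ at $Q$, and let $n$ be a common denominator of $\gamma'$ and the $a_j$. The function $\prod F_j^{na_j}$ has no zero or pole outside $S$, and its value at $Q$ is $\prod c_{jQ}^{na_j}$. So
\[
\int_{\gamma'}\nu_P-\sum_{Q,j}m_Qa_j\Log c_{jQ}\ \in\ \frac{2\pi\ii}{n^2}\,\Z .
\]
We find this number by~\eqref{integrate} and rounding. \qed

\subsection{The criterion}

\node{}\label{ast} We use the analytic subgroup theorem in the following form (\cite{Wus}, \cite[Ch.~6]{HW}). Let $G$ be a commutative algebraic group over $\Qbar$, and let $U\in\Lie G(\C)$ satisfy $\exp U\in G(\Qbar)$. Then the smallest $\Qbar$-subspace of $\Lie G$ whose complexification contains $U$ is the Lie algebra of a connected algebraic subgroup.

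\node{}\label{rosenlicht} We also use generalised Jacobians~\cite[Ch.~III and V]{Ser}, one component at a time. For an effective divisor $\fm$, the group $J_\fm$ is an extension of $J$ by a connected affine group. Its invariant differentials are identified with $H^0(\Omega_C^1(\fm))$. An integral chain $\sigma$ avoiding $\fm$ defines $\tilde u(\sigma)\in\Lie J_\fm(\C)$ by integration, and $\exp\tilde u(\sigma)$ is the class of $\partial\sigma$. Up to translation, every rational map from the curve to a commutative algebraic group factors through a homomorphism from some $J_{\fm'}$.

Finally, a connected algebraic group $G$ has a connected subgroup $G_{\rm ant}$ such that $G/G_{\rm ant}$ is affine and every regular function on $G_{\rm ant}$ is constant; see~\cite{Bri}.

\node{Theorem.}\label{criterion} \emph{Let $\omega$ be a differential over $\Qbar$, regular outside $D$. If $\int_\gamma\omega$ is a Baker period, then $e^*\omega$ is elementary.}

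\pf Let $\fm$ be the polar divisor of $\omega$, and write $\int_\gamma\omega=b_0+\sum_{j=1}^sb_j\Log c_j$. Put
\[
G=J_\fm\times\G_a\times\G_m^s,\qquad U=(\tilde u(\gamma),1,\Log c_1,\dots,\Log c_s).
\]
Let $H\subset G$ be the subgroup given by~\eqref{ast}. The invariant form $\omega-b_0\,\dd z_0-\sum b_j\,\dd z_j/z_j$ vanishes on $U$, and hence on $\Lie H$. The image $\bar H$ of $H$ in $J$ is an abelian subvariety whose Lie algebra contains $u(\gamma)$. So $\bar H\supset A_\gamma$.

Let $n$ be a common denominator of the $e_l$. On each component fix a point $P_0\notin S$. The map $P\mapsto n\,e_*(P-P_0)$ is a morphism $C\setminus S\to J_\fm$. So it induces a homomorphism $\varepsilon\colon J_{\fm'}\to J_\fm$. This homomorphism lifts the endomorphism $ne$ of $J$. Integrating along short paths shows that $\varepsilon^*\omega=n\,e^*\omega$.

Let $B=\varepsilon((J_{\fm'})_{\rm ant})$, viewed in the first factor of $G$. Its image in $J$ lies in $A_\gamma\subset\bar H$. So its image in $G/H$ lies in the kernel of $G/H\to J/\bar H$. This kernel is a quotient of $\ker(G\to J)$ and is therefore affine. Since $B$ has only constant regular functions, its image in $G/H$ is trivial. Thus $B\subset H$, and $\omega$ vanishes on $\Lie B$.

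It follows that the invariant form $e^*\omega$ on $J_{\fm'}$ descends to $J_{\fm'}/(J_{\fm'})_{\rm ant}$. This connected commutative affine group is a product of copies of $\G_a$ and $\G_m$. Its invariant forms are combinations of forms $\dd z$ and $\dd z/z$, and their pullbacks to $C$ are elementary. \qed

\section{Correspondences}\label{sec:corr}

\node{} This section carries out the one step whose exponent depends on the genus. Call a quantity \emph{admissible} if it is at most $N^{(g+2)^{O(1)}}$, with absolute effective constants. Let $C_1,C_2$ be irreducible curves of genera $g_1,g_2\le g$, with Jacobians $J_1,J_2$. We may assume that $g_1,g_2\ge1$ and that both curves are defined over one field $K$.

\node{Theorem.}\label{thm:corr} \emph{Correspondences from $C_1$ to $C_2$ spanning $\Hom(J_1,J_2)\otimes\Q$ can be computed in admissible time.}

\subsection{Bounding a spanning set}

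\node{Lemma.}\label{faltings} \emph{The stable Faltings height of the Jacobian of a small curve $C/K$ is at most $\poly$.}

\pf Regular differentials have the form $G\,\dd x/\Phi_y$ with $G\in K[x,y]$ and $\deg_yG<\deg_y\Phi$. Choose a small basis $\eta_a=G_a\,\dd x/\Phi_y$ whose numerators are in reduced echelon form with respect to the monomials.

Let $\mathcal X$ be a regular semistable model over the ring of integers $\cO$ of a finite extension of $K$. The Faltings height is the normalised arithmetic degree of $H^0(\mathcal X,\omega_{\mathcal X/\cO})$. Blowing up closed points does not change this module, so we may assume that $x\colon\mathcal X\to\Pp^1_\cO$ is a morphism. Away from finitely many closed points of $\Pp^1_\cO$ it is finite and flat, and the trace maps $\omega_{\mathcal X/\cO}$ to $\omega_{\Pp^1/\cO}$.

As $y$ is integral over $\cO[x]$, every section $\eta=G\,\dd x/\Phi_y$ of $\omega_{\mathcal X/\cO}$ satisfies $\Tr_x(y^j\eta)\in\cO[x]\,\dd x$ for all $j\ge0$. By Euler's description of the dual of $\cO[x,y]/(\Phi)$ under the trace form, $G\in\cO[x,y]$. Hence $H^0(\mathcal X,\omega_{\mathcal X/\cO})\subset\bigoplus\cO\eta_a$. The normalised degree of the right side is at most $\poly$, by~\eqref{gram}. \qed

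\node{}\label{GR} We use two results of Gaudron and R\'emond~\cite[Th\'eor\`emes 1.1 and 1.3]{GR}, the first of which they draw from work of Autissier. Let $(A,L)$ be a polarised abelian variety of dimension $n$ over a number field $K\subset\C$, with stable Faltings height $h_F(A)$. Let $\lambda\ne0$ be a period, and let $\|\lambda\|$ be its norm for the Riemann form. Let $A_\lambda$ be the smallest abelian subvariety whose Lie algebra contains $\lambda$. With $d'=3^{16n^4}[K:\Q]$, one has
\begin{align*}
\|\lambda\|^{-2}&\le14\,[K:\Q]\max\big(1,h_F(A),\log\deg_LA\big),\\
(\deg_LA_\lambda)^{1/\dim A_\lambda}&\le195\,n^{2n+9}\,d'\,\|\lambda\|^2\max\big(1,h_F(A),\log(d'\|\lambda\|^2)\big).
\end{align*}

\node{Proposition.}\label{norms} \emph{The space $\Hom(J_1,J_2)\otimes\Q$ is spanned by homomorphisms whose operator norms, for the Riemann forms, are admissible.}

\pf It suffices to treat $\End(A)$ for the principally polarised variety $A=J_1\times J_2$, of dimension $n\le2g$. Its period lattice $\Lambda$ has covolume $1$. By~\eqref{faltings} and~\eqref{GR}, non-zero periods have norm at least $1/\poly$. By Minkowski's second theorem, $\Lambda$ has a basis $\lambda_1,\dots,\lambda_{2n}$ of admissible norm. So the norm on $\Lambda\otimes\R$ is within an admissible factor of the coordinate norm.

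Identify the period lattice of $A^{2n}$ with $\End(\Lambda)$ by $X\mapsto(X\lambda_i)_i$. The identity matrix corresponds to a period $\lambda$ of admissible norm. The complex structure is left multiplication by the complex structure $\mathbf J$ of $A$. Let $B=(A^{2n})_\lambda$ and $W=H_1(B,\Q)$. Then $W$ is the smallest rational subspace that contains the identity and whose real span is stable under left multiplication by $\mathbf J$.

The period lattice of $B$ has covolume $\deg B/(\dim B)!$, which is admissible by~\eqref{GR}. By Minkowski's second theorem again, $W$ is spanned by integer matrices with admissible entries.

We claim that $\End(A)\otimes\Q$ is the commutant of $W$. A rational matrix commuting with $W$ commutes with $\mathbf J\in W\otimes\R$, so it lies in $\End(A)\otimes\Q$. Conversely, the commutant of an endomorphism is a rational subspace that contains the identity and is stable under left multiplication by $\mathbf J$. So it contains $W$. This proves the claim. By Cramer's rule, the commutant of $W$ is spanned by integer matrices with admissible entries. \qed

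\subsection{Solving for the tangent matrices}

\node{} Let $x,y$ be the coordinates on $C_1$ and $X,Y$ those on $C_2$. Choose small bases $\eta'_b=F'_b\,\dd x$ and $\eta_a=F_a\,\dd X$ of their regular differentials. Choose points $O\in C_1$ and $B_1,\dots,B_{g_2}\in C_2$ whose first coordinates are small integers at which no discriminant or denominator vanishes. Choosing the $B_j$ one at a time, we arrange that $\det(F_a(B_j))\ne0$. Adjoin their coordinates to $K$. The new field has admissible size.

\node{}\label{ode} Let $P(t)$ be the point near $O$ with $x=x(O)+t$. For a complex $g_2\times g_1$ matrix $T$, the system
\begin{equation}\label{system}
\sum_jF_a(Q_j(t))\,\frac{\dd X_j}{\dd t}=\sum_bT_{ab}F'_b(P(t)),\qquad Q_j(0)=B_j,
\end{equation}
has a unique solution $Q_j(t)=(X_j(t),Y_j(t))\in C_2(\C[[t]])$. For $M_0\ge1$, let $\mathcal S(M_0)$ be the set of $T$ such that, for every $j$, the series $x$ and $X_j$ satisfy a non-zero polynomial relation of degree at most $M_0$.

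\node{Lemma.}\label{complete} \emph{For an admissible $M_0$, the set $\mathcal S(M_0)$ contains the matrix of $\varphi^*$ for each homomorphism $\varphi$ in~\eqref{norms}.}

\pf The divisor $B=\sum B_j$ has $h^0(B)=1$. For $P$ in a Zariski neighbourhood of $O$, there is therefore a unique effective divisor $E(P)\sim B+\varphi(P-O)$. Differentiating this relation shows that the points of $E(P(t))$ solve \eqref{system} when $T$ is the matrix of $\varphi^*$.

Fix $Q\in C_2$ outside $B$. If $Q\in E(P)$, then $\varphi(P-O)$ lies on a translate $\Theta_Q$ of the theta divisor, and $0\notin\Theta_Q$. So the number of such $P$ is at most the degree of the pullback of $\Theta_Q$ to $C_1$. This degree is $\sum\frac{\ii}{2}\int_{C_1}\varphi^*\eta\wedge\overline{\varphi^*\eta}$, where $\eta$ runs over an orthonormal basis of the regular differentials on $C_2$. It is admissible by~\eqref{norms}.

Hence the Zariski closure of the branch $(P(t),Q_j(t))$ in $C_1\times C_2$ has degree at most $g_2$ over $C_1$ and admissible degree over $C_2$. Its image under $(x,X)$ has admissible degree. \qed

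\node{Lemma.}\label{sound} \emph{Let $T\in\mathcal S(M_0)$. Let $\Gamma_j$ be the curve with function field $\C(x,y,X_j,Y_j)\subset\C((t))$, with its maps $p_j$ to $C_1$ and $q_j$ to $C_2$. Then $T$ is the matrix of $\sum_j(\deg p_j)^{-1}\Tr_{p_j}q_j^*$. In particular, $\mathcal S(M_0)$ is countable.}

\pf The compositum of these function fields is finite over $\C(C_1)$. In it, \eqref{system} says that $\sum_jq_j^*\eta_a=\sum_bT_{ab}\eta'_b$. Take the trace to $\C(C_1)$ and divide by the degree. This gives the first claim. So $T$ comes from $\Hom(J_1,J_2)\otimes\Q$, which is countable. \qed

\node{Proof of Theorem~\eqref{thm:corr}.} Take $M_0$ as in~\eqref{complete}. We first find equations for $\mathcal S=\mathcal S(M_0)$.

Solve \eqref{system} for the $\dd X_j/\dd t$, add the equations for the derivatives of $x$, $y$ and the $Y_j$, and introduce one more variable for the inverse of a common denominator. The solution becomes a trajectory of a polynomial vector field of degree $\poly$ in $n=2g_2+3$ variables. The coefficients of this field are affine in $T$. It has no zero, since $\dd x/\dd t=1$.

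Gabrielov's multiplicity estimate~\cite[Theorem~3]{Gab} concerns a polynomial of degree at most $d_1\ge n-1$ on a non-singular trajectory of a vector field of degree at most $d_2$ in $\C^n$. It says that the polynomial either vanishes identically on the trajectory, or vanishes to order at most
\[
2^{2n-1}\sum_{i=1}^n\big(d_1+(i-1)(d_2-1)\big)^{2n}.
\]
So there is an admissible $M_1$, independent of $T$, such that a polynomial of degree at most $M_0$ in $x,X_j$ is zero on the trajectory as soon as it vanishes to order greater than $M_1$.

Let $\mathcal M_j(T)$ be the matrix whose columns list the derivatives of order at most $M_1$, at $t=0$, of the monomials of degree at most $M_0$ in $x,X_j$. Its entries are polynomials in $T$. We compute them in admissible time by iterating the vector field as a derivation, since only $O(g^2)$ variables are involved. Then
\[
\mathcal S=\Big\{T:\ \sum_j\det\big(\overline{\mathcal M_j(T)}^{\,\mathsf t}\mathcal M_j(T)\big)=0\Big\}.
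\]
This is a real algebraic set. It is countable by~\eqref{sound}, and therefore finite.

The real and imaginary parts of $T$, and of a primitive element of $K$, are $O(g^2)$ real unknowns. In them, the equation above and the minimal polynomial of the primitive element give integer equations of admissible degree and size. For integer equations of degree $d$ in $m$ real unknowns, a point on each connected component of the solution set can be computed in time polynomial in $d^m$ and the bit size. The coordinates of each point are given in terms of one algebraic number~\cite[\S12.6]{BPR}. We keep the points at which the primitive element has the correct value. This lists $\mathcal S$ in admissible time.

For each $T\in\mathcal S$ and each $j$ with $X_j$ non-constant, it remains to write down $(\Gamma_j,p_j,q_j)$. The functions $x,y,X_j,Y_j$ on $\Gamma_j$ have degree at most some admissible $M_2$. A polynomial of degree $d$ in them is zero if it vanishes to order greater than $4dM_2$ at $t=0$. So their relations of admissible degree are found by linear algebra over $K(T)$. For some integer $0\le a\le M_2^2$, the function $w=y+aX_j+a^2Y_j$ generates the function field over $K(T)(x)$. Trying each $a$, we find the equation between $x$ and $w$, and expressions for $y,X_j,Y_j$ in terms of $x$ and $w$. All of these have admissible degree.

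By~\eqref{complete} and~\eqref{sound}, the resulting correspondences span $\Hom(J_1,J_2)\otimes\Q$. \qed

\section{Bases of relations, and two obstacles}\label{sec:limits}

\node{} We first pass from equations to a basis. We then explain the two restrictions that remain in our results.

\subsection{Computing a basis}

\node{Lemma.}\label{descent} \emph{Suppose that the curves, the differentials, their poles, the end points of the chains, and all endomorphisms of $J$ are defined over $F$. Then $\rel(\alpha_1,\dots,\alpha_k)$ is defined over $F$.}

\pf Let $\fm$ be the sum of the polar divisors, and let $H\subset G=J_\fm$ be the subgroup attached to $\tilde u(\gamma)$ by~\eqref{ast}. Then $\beta$ is a relation if and only if $\sum\beta_i\omega_i$ vanishes on $\Lie H$. So it suffices to show that $H^\sigma=H$ for $\sigma\in\Gal(\Qbar/F)$.

Let $G_u\subset G$ be the unipotent part, and let $H_1$ be the image of $H$ in the semi-abelian variety $G/G_u$. The torus of $G$ is split over $F$, and every abelian subvariety of $J$ is defined over $F$. So $H_1$ and $H_1^\sigma$ have the same maximal torus and the same image in $J$. Modulo that torus they are abelian varieties. Their sum is an abelian variety, so it maps to $J$ with finite kernel. It therefore has the same dimension as each of them, and $H_1^\sigma=H_1$.

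The point $\exp\tilde u(\gamma)$ of $H$ is $F$-rational, so it also lies in $H^\sigma$. Thus $\tilde u(\gamma)$ differs from an element of $\Lie H^\sigma(\C)$ by a period $\lambda$ of $G$. The image of $\lambda$ in $\Lie(G/G_u)$ is a period of $H_1$. The kernel of $H^\sigma\to H_1$ is a vector group, so this image lifts to a period of $H^\sigma$. The lift equals $\lambda$, because $G_u$ has no periods. Hence $\tilde u(\gamma)\in\Lie H^\sigma(\C)$. By minimality $H\subset H^\sigma$, and the two have the same dimension. \qed

\node{Proof of Corollary~\eqref{cor:basis}.}\label{proof:basis} For (a), consider the matrix formed by $\mathbf A$ and $\mathbf a$. Each of its minors has order at most $k$, so it expands to an algebraic sum of size $\cT^{O(k)}$. Using~\eqref{sums}, find a non-zero minor of maximal order by adding one row and one column at a time. Then apply Cramer's rule.

For (b), the field of definition of $\End(J)$ is generated over the $K_i$ by the entries of the matrices of the $Z_l$ on regular differentials. Construct $F$ by adjoining its generators one at a time, skipping those already present. The field grows at most $\log_2[F:\Q]$ times, so this takes time $(\cT\cdot[F:\Q])^{O(1)}$. Here we use the original fields $K_i$, before adjoining the base points. Now apply~\eqref{descent} and~\eqref{sums}.

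For (c), note that $g\le N$, so $\cT\le2^{\poly}$. The curves, poles and end points contribute $\poly$ fields of degree $\poly$. The endomorphisms of $J$ are defined over the field of its $3$-torsion points~\cite{Sil}, and $\dim J\le\poly$. So $[F:\Q]\le2^{\poly}$, and (b) applies. \qed

\subsection{The number of periods}

\node{Proposition.} \emph{Suppose that $\Qbar$-linear independence of arbitrarily many $1$-periods of genus $0$ can be decided in deterministic polynomial time. Then one can decide in deterministic polynomial time whether $\det(\sum_lX_lM_l)$ is the zero polynomial, for given integer $n\times n$ matrices $M_1,\dots,M_m$.}

\pf Let $p_1,p_2,\dots$ be the primes. Put $\vartheta_l=p_l^{1/(n+1)}$ and
\[
\alpha_j=\sum_{i,l}\int_1^{p_i}(M_l)_{ij}\,\vartheta_l\,\frac{\dd x}{x},\qquad j=1,\dots,n .
\]
By Baker's theorem, $\rel(\alpha_1,\dots,\alpha_n)$ is the kernel of $\sum\vartheta_lM_l$. The monomials in the $\vartheta_l$ with exponents at most $n$ are linearly independent over $\Q$~\cite{Bes}. So this matrix is singular if and only if $\det(\sum X_lM_l)$ is the zero polynomial. \qed

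\node{} Such an identity test would imply circuit lower bounds~\cite{KI}. This is why the Main Theorem returns equations for the space of relations and not a basis.

\subsection{The genus}

\node{Proposition.} \emph{Suppose that, for all curves $C_1,C_2$ over $\Q$, the space $\Hom(J_1,J_2)\otimes\Q$ is spanned by correspondences of size polynomial in that of the curves. Then the minimal discriminant of a semistable elliptic curve $E/\Q$ of conductor $n$ is at most $n^{O(1)}$ in absolute value.}

\pf The modular polynomial is a plane model of $X_0(n)$ of size $n^{O(1)}$~\cite{Coh}. The curve $E$ also has a model of size $n^{O(1)}$, since $h_F(E)=O(n\log n)$~\cite{MP}. By modularity and the hypothesis, some correspondence $(\Gamma,p,q)$ of size $n^{O(1)}$ induces a non-zero homomorphism $J_0(n)\to E$. Both varieties are semistable over $\Q$, so this homomorphism is defined over $\Q$~\cite{Rib}.

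It gives a modular parametrisation $\phi\colon X_0(n)\to E$ with $\phi^*=\Tr_p\,q^*$ on regular differentials. By Cauchy--Schwarz, $\deg\phi\le\deg p\cdot\deg q\le n^{O(1)}$. We conclude by Frey's inequality $h_F(E)\le\frac12\log\deg\phi+O(1)$ and the bound $\log|\Delta_E|\le12h_F(E)+O(1)$; see~\cite{MP}. \qed

\node{} The conclusion is Szpiro's conjecture for semistable curves, with an unspecified exponent. This obstacle applies to every method that writes down spanning correspondences, as ours and that of~\cite{SOW} do. We leave open whether equality of $1$-periods of unbounded genus can be decided in polynomial time by other means.

\end{document}
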